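# Sharp error estimates for the Liu–Wu Cahn–Hilliard system with finite-energy data, singular potentials and vanishing surface diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metzger proved that a mass-lumped, convex-splitting finite element scheme for the Liu–Wu model converges along subsequences, for potentials of quartic growth and under a coupling of the mesh size $h$ and the time step $\tau$. We prove that the same scheme has error $O(h+\tau^{1/2})$ in $L^\infty(H^{-1})\cap L^2(H^1)$ for finite-energy data. For the usual splittings the error is $O(h+\tau)$ if the initial chemical potentials lie in $H^1$. We assume no regularity of the solution and no relation between $h$ and $\tau$. Logarithmic and obstacle potentials are allowed, and the constants are uniform in the surface diffusion coefficient $\kappa$, down to $\kappa=0$. All exponents are sharp.

## 1. Introduction

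Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded convex polygon or polyhedron with boundary $\Gamma$. The model of Liu and Wu [2], normalised as in [1], is
$$
\begin{aligned}
&\partial_t\phi=m_\Omega\Delta\mu_\Omega,&&\mu_\Omega=-\Delta\phi+F_\Omega'(\phi)&&\text{in }\Omega,\\
&\partial_t\phi=m_\Gamma\Delta_\Gamma\mu_\Gamma,&&\mu_\Gamma=-\kappa\Delta_\Gamma\phi+F_\Gamma'(\phi)+\partial_n\phi,\qquad \partial_n\mu_\Omega=0&&\text{on }\Gamma,
\end{aligned}
$$
with $m_\Omega,m_\Gamma>0$ and $\kappa\ge0$.

**Known results.** Well-posedness was proved in [2, 3]. Colli, Fukao and Wu [4] treated singular potentials, for $\kappa>0$ on smooth domains. The closest numerical results are the following.

* The main theorem of Metzger [1] gives convergence of subsequences to weak solutions, without a rate. It requires potentials of quartic growth and $h^4/\tau\to0$. For $\kappa=0$ it requires $h^2/\tau\to0$ and a uniformly concave explicit part of $F_\Gamma$. The later finite element results [5, 6] also give no rate.
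* Bao and Zhang [7] prove error estimates for a discretisation in time only.
* Harder and Kovács [8], Bullerjahn and Kovács [9] and Bullerjahn [10] prove optimal finite element estimates for related boundary conditions. They assume smooth domains, regular potentials and sufficiently regular solutions. The most general result, [10], does not cover the Liu–Wu model.
* Guo, Wang and Zhang [11] prove error estimates for a finite difference scheme with the logarithmic potential, for smooth solutions on a flat periodic strip.

**What is new.** Theorem 1 removes the coupling and uniform concavity conditions of [1], admits singular potentials, and gives sharp rates that are uniform in $\kappa$. To my knowledge it is the first fully discrete finite element error estimate for the Liu–Wu model. Unlike the estimates in [8–11], its hypotheses concern only the data.

## 2. Setting and results

Fix $\kappa_0>0$ and let $0\le\kappa\le\kappa_0$. Put
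$$H=L^2(\Omega)\times L^2(\Gamma),\qquad W=H^1(\Omega)\times H^1(\Gamma),\qquad W\subset H\subset W'.$$
The inner product and norm of $H$ are $(\cdot,\cdot)$ and $\|\cdot\|$. For $\eta\in H$, $\bar\eta\in\mathbb R^2$ is the pair of its mean values. We identify $v\in H^1(\Omega)$ with $(v,v|_\Gamma)$. Let $V=H^1(\Omega)$ if $\kappa=0$, and $V=\{v\in H^1(\Omega):v|_\Gamma\in H^1(\Gamma)\}$ if $\kappa>0$. Define
$$a(u,v)=\int_\Omega\nabla u\cdot\nabla v+\kappa\int_\Gamma\nabla_\Gamma u\cdot\nabla_\Gamma v,\qquad \|v\|_V^2=a(v,v)+\|v\|^2,$$
$$b(\mu,\eta)=m_\Omega\int_\Omega\nabla\mu_\Omega\cdot\nabla\eta_\Omega+m_\Gamma\int_\Gamma\nabla_\Gamma\mu_\Gamma\cdot\nabla_\Gamma\eta_\Gamma,\qquad|\eta|_b^2=b(\eta,\eta).$$

### Potentials and weak solutions

For $S\in\{\Omega,\Gamma\}$ we assume the following, with constants $c\ge1$ and $\lambda\ge0$.

**(A1)** $F_S=F_S^++F_S^-$ is bounded below, and $B_S(s):=F_S(s)+\frac\lambda2s^2$ is convex. The function $F_S^+:\mathbb R\to(-\infty,\infty]$ is convex and lower semicontinuous, and its domain has nonempty interior $I_S$. The function $F_S^-\in C^1(\mathbb R)$ is concave, with
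$$|(F_S^-)'(s)-(F_S^-)'(t)|\le c(1+s^2+t^2)|s-t|.$$

**(A2)** $|B_\Omega'(s)|\le c\,(|B_\Gamma'(s)|+1+|s|^3)$ for a.e. $s\in\mathbb R$. Here $B_S'=-\infty$ to the left of $I_S$ and $B_S'=+\infty$ to its right.

In particular $I_\Gamma\subset I_\Omega$. Condition (A2) weakens the standard compatibility condition of [4, 12]. It holds if $F_\Omega=F_\Gamma$, for instance for the logarithmic or the double obstacle potential.

All potentials of [1] are included. There $F_S^\pm$ are polynomials of degree at most four plus functions with Lipschitz derivative. Boundedness of $F_S$ from below then forces $F_S''\ge-\lambda$, and (A2) holds because $F_\Omega'$ has cubic growth.

We write $\int F(v)=\int_\Omega F_\Omega(v)+\int_\Gamma F_\Gamma(v)$, and similarly for other pairs of functions. The energy is $E(v)=\frac12a(v,v)+\int F(v)$. The notation $\mu\in\partial E(u)$ means that $\mu\in W$, $u\in V$, $E(u)<\infty$, and
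$$E(u)+(\mu,v-u)+\tfrac12a(v-u,v-u)-\tfrac\lambda2\|v-u\|^2\le E(v)\qquad\forall v\in V.\tag{2.1}$$
This is a rearrangement of the usual variational inequality
$$(\mu+\lambda u,v-u)\le a(u,v-u)+\int B(v)-\int B(u).$$
For the potentials of [1] it is equivalent to $(\mu,v)=a(u,v)+\int F'(u)v$ for all $v\in V$.

A *weak solution* is a pair $\phi\in L^\infty(0,T;V)\cap H^1(0,T;W')$, $\mu\in L^2(0,T;W)$ such that $\phi(0)=\phi_0$ and, for a.e. $t$,
$$\langle\partial_t\phi,\eta\rangle+b(\mu,\eta)=0\quad\forall\eta\in W,\qquad\mu\in\partial E(\phi).$$

### The scheme

Take a quasi-uniform family of conforming simplicial meshes, with nodes $x_i$, hat functions $\chi_i$ and nodal interpolant $I_h$. Let $V_h$ be the space of continuous piecewise affine functions and $W_h=V_h\times V_h|_\Gamma$. Put
$$(\xi,\eta)_h=\int I_h(\xi\eta),\qquad E_h(v)=\tfrac12a(v,v)+\int I_hF(v).$$
Let $\tau=T/N$, $t_n=n\tau$ and $\delta^n=\phi^n-\phi^{n-1}$. The scheme seeks $\phi^n\in V_h$ and $\mu^n,\xi^n\in W_h$ with
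$$(\delta^n,\eta)_h+\tau b(\mu^n,\eta)=0\qquad\forall\eta\in W_h,\tag{2.2}$$
$$(\mu^n,v)_h=a(\phi^n,v)+\big(\xi^n+(F^-)'(\phi^{n-1}),v\big)_h\qquad\forall v\in V_h,\tag{2.3}$$
and $\xi_S^n(x_i)\in\partial F_S^+(\phi^n(x_i))$ at all nodes of $\overline S$. For differentiable potentials this is exactly the scheme of [1].

Let $\phi_h$ be the piecewise affine interpolant in time of $(\phi^n)$, and let $\mu_h=\mu^n$ on $(t_{n-1},t_n]$. Define
$$\mathrm{Err}=\|\phi-\phi_h\|_{C([0,T];W')}+\|\phi-\phi_h\|_{L^2(0,T;V)},\qquad \epsilon_0=\|\phi_0-\phi^0\|_{W'}+|\bar\phi_0-\bar\phi^0|^{1/2}.$$

**Theorem 1.** *Assume (A1) and (A2). Fix $R>0$ and a compact set $K\subset I_\Omega\times I_\Gamma$. Let $\phi_0\in V$ and $\phi^0\in V_h$ have means in $K$ and satisfy $E(\phi_0),E_h(\phi^0)\le R$. There are $h_0,C>0$, depending only on $\Omega,T,\kappa_0,R,K$, the mobilities, the potentials and the mesh constants, such that the following holds for all $\kappa\in[0,\kappa_0]$, $h\le h_0$ and $N\ge1$.*

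**(a)** *The scheme is solvable and $\phi^n$ is unique. A weak solution exists and $\phi$ is unique. If $(h,\tau)\to0$ in any manner and $\phi^0\to\phi_0$ in $L^2(\Omega)$, then $\phi_h\to\phi$ in $C([0,T];H)\cap L^2(0,T;V)$. Moreover, $\mu_h$ is bounded in $L^2(0,T;W)$, and $(\phi,\mu)$ is a weak solution for each weak limit point $\mu$.*

**(b)** $\ \mathrm{Err}\le C(\epsilon_0+h+\tau^{1/2})$.

**(c)** *Suppose that $(F_S^-)'$ is Lipschitz for both $S$, and that some $\mu_0\in\partial E(\phi_0)$ has $\|\mu_0\|_W\le R$. If $\epsilon_0\le Rh$ and $E_h(\phi^0)\le E(\phi_0)+Rh$, then*
$$\mathrm{Err}\le C(h+\tau).$$

**(d)** *For every $\phi_0$ as above there is $\phi^0\in V_h$ with $\bar\phi^0=\bar\phi_0$, $\epsilon_0\le Ch$ and $E_h(\phi^0)\le C$. For $\phi_0$ as in (c), one can also achieve $E_h(\phi^0)\le E(\phi_0)+Ch$.*

Section 8 shows that none of the exponents of $h$ and $\tau$ in (b) and (c) can be increased.

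The core of the proof is a stationary approximation result.

**Proposition 2.** *Let $\mu\in\partial E(u)$, $\|u\|_{H^1(\Omega)}\le R_1$ and $M=1+\|\mu\|_W$. Then $\|u\|_{H^2(\Omega)}\le CM$, and for $h\le h_0$ there is $v\in V_h$ with*
$$E_h(v)\le E(u)+Ch^2M^2,\quad\|v-u\|_{W'}\le Ch^2M,\quad\|v-u\|_V\le ChM,\quad\|v\|_W\le CM.$$
*The constant depends on $R_1$ but not on $\kappa$.*

The proof uses the Reilly–Grisvard identity and approximation by smooth convex domains [13], and positive interpolation in the spirit of Chen and Nochetto [14]. The main new ingredients are an edge estimate (Lemma 4), a positive interpolant that is conservative inside the facets (Lemma 5), and a bound for the quadrature error of arbitrary convex potentials (Section 5). The treatment of the time step follows ideas of Rulla [15] and of Nochetto, Savaré and Verdi [16].

### Standard facts

We write $X\lesssim Y$ for $X\le CY$. The space $H^1(\Omega)$ embeds in $L^6(\Omega)$ and $L^4(\Gamma)$, and compactly in $H$. Ehrling's lemma gives, for every $\gamma>0$,
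$$\|v\|^2\le\gamma\,a(v,v)+C_\gamma\|v\|_{W'}^2.\tag{2.4}$$
For $\xi,\eta\in W_h$ and $v\in V_h$, the usual quadrature and inverse estimates read
$$\|\eta\|\le\|\eta\|_h\lesssim\|\eta\|,\qquad\|v\|_W\lesssim h^{-1/2}\|v\|_V,$$
$$|(\xi,\eta)_h-(\xi,\eta)|\lesssim h^2\|\xi\|_W\|\eta\|_W\lesssim h\|\xi\|\|\eta\|_W.\tag{2.5}$$
Since $B(v)\le I_hB(v)$ by convexity, it follows that
$$E(v)-E_h(v)\lesssim h^2\|v\|_W^2\lesssim h\|v\|_V^2\qquad\text{if }E_h(v)<\infty.\tag{2.6}$$

## 3. Elliptic estimates uniform in $\kappa$

A *facet* $P$ is a $(d-1)$-dimensional face of $\Omega$. A *corner* is a vertex of $\Omega$ when $d=3$; for $d=2$ statements about corners are void. Let $\Sigma$ be the union of the $(d-2)$-dimensional faces, and let $\Omega_r$ and $\Gamma_r$ be the parts of $\Omega$ and $\Gamma$ within distance $r$ of $\Sigma$. We write $D_\Gamma^2$ for the facetwise Hessian and $u_n=\partial_nu$. On a facet $P$, the distances to $\Sigma$ and to $\partial P$ are comparable. The multiplicative trace inequality therefore gives
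$$\|z\|_{L^2(P\cap\Gamma_r)}^2\lesssim r\|z\|_{L^2(P)}\|z\|_{H^1(P)}.\tag{3.1}$$

In this section $\kappa>0$. The functions $\beta_\Omega,\beta_\Gamma$ are smooth, nondecreasing, and bounded together with all their derivatives. They vanish at a common point and satisfy $|\beta_\Omega(s)|\le c_1(|\beta_\Gamma(s)|+1+|s|^3)$. Let $f\in W$, and let $u\in V$ solve
$$a(u,v)+(u+\beta(u),v)=(f,v)\quad\forall v\in V,\qquad\text{with }\|u\|_{H^1(\Omega)}\le R_1.\tag{3.2}$$
Put $M=1+\|f\|_W$. Constants depend on $\beta$ only through $c_1$.

**Lemma 3.** *We have $u\in H^2(\Omega)$ and $u|_P\in H^2(P)$ for all facets, and*
$$\|u\|_{H^2(\Omega)}^2+\kappa\|D^2_\Gamma u\|_{L^2(\Gamma)}^2+\|\beta_\Omega(u)\|_{L^2(\Omega)}^2+\int_\Omega\beta_\Omega'(u)|\nabla u|^2+\int_\Gamma\beta_\Gamma'(u)|\nabla_\Gamma u|^2\lesssim M^2.$$

*Proof.* **Smoothing the domain.** After a translation, $\Omega=\bigcap_i\{\ell_i<1\}$, with one linear function $\ell_i$ for each facet. Take a smooth convex function $\psi$ that vanishes exactly on $(-\infty,-1]$ and has $\psi(0)=1$. For large $j$ the domains
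$$\Omega^j=\Big\{\sum_i\psi\big(j(\ell_i-1)\big)<1\Big\}$$
are smooth and convex, and they coincide with $\Omega$ outside a $C/j$-neighbourhood of $\Sigma$. The radial maps $\Psi_j:\overline\Omega\to\overline{\Omega^j}$ are uniformly bi-Lipschitz. They equal the identity outside sets whose volume and surface measure tend to zero. In particular, the Sobolev, trace and extension constants of $\Omega^j$ are uniform.

Transport $f$ by $\Psi_j$ and approximate it within $1/j$, in the $W$-norm, by smooth data. Let $u_j$ solve the corresponding equation (3.2) on $\Omega^j$. The equations for $u_j\circ\Psi_j$ have bounded, uniformly elliptic coefficients that converge a.e. to those of (3.2). Testing with $u_j\circ\Psi_j-u$ and using monotonicity shows that $u_j\circ\Psi_j\to u$ in $V$.

We now drop the index $j$. Alternating surface and Dirichlet regularity shows that $u$ is smooth, with
$$-\Delta u+u+\beta_\Omega(u)=f_\Omega,\qquad u_n-\kappa\Delta_\Gamma u+u+\beta_\Gamma(u)=f_\Gamma.\tag{3.3}$$

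**The bulk nonlinearity.** Test (3.2) with $\beta_\Omega(u)$. Since $\beta_\Omega\beta_\Gamma\ge0$, on $\Gamma$ we have
$$(f_\Gamma-u-\beta_\Gamma(u))\,\beta_\Omega(u)\le c_1|f_\Gamma-u|\,\big(|f_\Gamma-u|+1+|u|^3\big).$$
Indeed, the left side is nonpositive unless $|\beta_\Gamma(u)|\le|f_\Gamma-u|$. The right side has integral $\lesssim M^2$ by the $L^4(\Gamma)$ embeddings. This bounds the two terms of the lemma that contain $\beta_\Omega$, and it gives $\|\Delta u\|_{L^2(\Omega)}\lesssim M$.

**Second derivatives.** The field $Y=\Delta u\,\nabla u-D^2u\,\nabla u$ satisfies
$$\operatorname{div}Y=|\Delta u|^2-|D^2u|^2,\qquad Y\cdot n=u_n\Delta_\Gamma u-\nabla_\Gamma u\cdot\nabla_\Gamma u_n+\mathcal K.$$
Here $\mathcal K=\mathrm{II}(\nabla_\Gamma u,\nabla_\Gamma u)+(\operatorname{tr}\mathrm{II})u_n^2$, where $\mathrm{II}$ is the second fundamental form. Convexity gives $\mathcal K\ge0$. Let $w$ be Lipschitz. Apply the divergence theorem to $wY$, integrate by parts on $\Gamma$, and use (3.3) for $\nabla_\Gamma u_n$. This yields
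$$
\begin{aligned}
&\int_\Omega w|D^2u|^2+\int_\Gamma w\Big(\mathcal K+2\kappa|\Delta_\Gamma u|^2+2(1+\beta_\Gamma'(u))|\nabla_\Gamma u|^2\Big)\\
&\quad=\int_\Omega w|\Delta u|^2+2\int_\Gamma w\,\nabla_\Gamma f_\Gamma\cdot\nabla_\Gamma u+\int_\Omega\nabla w\cdot Y+\int_\Gamma(u_n-2\kappa\Delta_\Gamma u)\nabla_\Gamma w\cdot\nabla_\Gamma u.
\end{aligned}\tag{3.4}
$$
For $w=1$, Young's inequality shows that the left side is $\lesssim M^2$. The boundary has nonnegative Ricci curvature, so Bochner's formula gives $\|D_\Gamma^2u\|_{L^2}\le\|\Delta_\Gamma u\|_{L^2}$. Let $j\to\infty$ and use lower semicontinuity and Fatou's lemma. ∎

We record three consequences.

First, Green's formula shows that (3.3) holds on $\Omega$ and on each facet, and that the conormal derivatives of $u$ from adjacent facets sum to zero. By the trace theorem,
$$g:=\beta_\Gamma(u)=g_1+\kappa\Delta_\Gamma u,\quad g_1:=f_\Gamma-u-u_n,\qquad\|g_1\|_{H^{1/2}(P)}+\|u\|_{H^{3/2}(P)}\lesssim M.\tag{3.5}$$

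Second, if $x_0$ is a corner, $r$ is small and $\omega=\Gamma\cap B(x_0,r)$, then
$$\|\nabla_\Gamma u\|_{L^2(\omega)}+\operatorname{osc}_\omega u\lesssim r\|D_\Gamma^2u\|_{L^2(\omega)}.\tag{3.6}$$
By scaling and compactness, it suffices to show that a continuous, facetwise affine function on $\omega$ with matching conormal derivatives is constant. When the facets are unfolded around $x_0$, its gradient is a constant vector. This vector is invariant under rotation by the total angle at $x_0$. That angle lies in $(0,2\pi)$ by convexity, so the vector vanishes.

Third, the same smoothing and Bochner's formula show that weak solutions of $-\Delta_\Gamma y+y=q\in L^2(\Gamma)$ satisfy $\|D^2_\Gamma y\|_{L^2}\lesssim\|q\|_{L^2}$. The Neumann problem on $\Omega$ is also $H^2$-regular [13]. Let $R_h:W\to W_h$ be the Ritz projection for $b$ that preserves both means. The Aubin–Nitsche argument then gives
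$$\|R_h\eta\|_W\lesssim\|\eta\|_W,\qquad\|\eta-R_h\eta\|\lesssim h\|\eta\|_W.\tag{3.7}$$

For a general $H^2(\Omega)$ function the next estimate fails by a logarithmic factor. For $u$ it follows from the equation.

**Lemma 4.** *For all $r>0$, $\ \|\nabla_\Gamma u\|_{L^2(\Gamma_r)}\lesssim r^{1/2}M$.*

*Proof.* We may assume $r\le r_0$, with $r_0$ small depending on $\Omega$. Let $w_r=\min\{1,(2-\operatorname{dist}(\cdot,\Sigma)/r)_+\}$.

**Case $r\ge\kappa$.** Put
$$X=r^{-1}\|\nabla u\|_{L^2(\Omega_{2r})}+r^{-1/2}\|\nabla u\|_{L^2(\Gamma_{2r})}.$$
Use (3.4) on $\Omega^j$ with $w=w_r$. All terms without derivatives of $w$ are $O(M^2)$. Near the support of $\nabla w_r$ the domains coincide for large $j$, and there $\nabla u_j\to\nabla u$ strongly in $L^2$, in the bulk and on the boundary. Since $\|\kappa\Delta_\Gamma u_j\|_{L^2}\lesssim r^{1/2}M$, we obtain
$$\Big|\int_\Gamma u_n\nabla_\Gamma w_r\cdot\nabla_\Gamma u\Big|\lesssim M^2+MX.\tag{3.8}$$

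Because $\nabla u$ is bounded by $CM$ in $L^6(\Omega)$ and $L^4(\Gamma)$, balls of radius $Cr$ about the corners contribute $O(M)$ to $X$ and $O(M^2)$ to the integral in (3.8). Up to subsets of such balls, $\Omega_{2r}$ is a disjoint union of cells
$$Q=\{0<\varrho<2r,\ |\vartheta|<\alpha\}\times(\text{an interval of length }l_Q\in[r,2r]).$$
Here $(\varrho,\vartheta)$ are polar coordinates about an edge whose dihedral angle is $2\alpha\in(0,\pi)$. For $d=2$ omit the interval and set $l_Q=1$.

Let $(p_1,p_2,p_3)$ be the mean of $\nabla u$ on $Q$. The first axis is $\vartheta=0$, and the third axis, absent for $d=2$, runs along the edge. Put $N_k^2=\sum_Ql_Qp_k^2$. By the Poincaré and trace inequalities, replacing $\nabla u$ by $p$ causes a total $L^2$ error $O(rM)$ on the cells and $O(r^{1/2}M)$ on their sides $\vartheta=\pm\alpha$. Hence
$$X\lesssim M+N_1+N_2+N_3.$$

*Bound for $N_3$.* Extend $u$ to $H^2(\mathbb R^3)$. Its trace on every line is bounded in $H^1$ by $CM$. Integrating over the lines parallel to the edge gives $N_3\lesssim M$.

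*Bound for $N_2$.* Let $x^\pm$ be mirror points on the two sides of a cell. The outer normals there are $(-\sin\alpha,\pm\cos\alpha,0)$. By (3.1) and (3.5), $\|g+u_n\|_{L^2(\Gamma_{2r})}\lesssim r^{1/2}M$. Therefore, with errors measured in $L^2$ over all sides,
$$g(x^+)-g(x^-)=-2p_2\cos\alpha+O(r^{1/2}M),$$
$$u(x^+)-u(x^-)=2\varrho\,p_2\sin\alpha+O(r^{3/2}M).$$
The product of the left sides is nonnegative because $\beta_\Gamma$ is monotone. Integrating it gives $r^2N_2^2\lesssim r^2(MN_2+M^2)$, so $N_2\lesssim M$.

*Bound for $N_1$.* On the sides, $u_n$ is approximated by $-p_1\sin\alpha\pm p_2\cos\alpha$, and $\partial_\varrho u$ by $p_1\cos\alpha\pm p_2\sin\alpha$. Also $\int\partial_\varrho w_r\,d\varrho=-1$. So the integral in (3.8) equals
$$\sum_Ql_Q\sin(2\alpha)\,(p_1^2-p_2^2)+O(M^2+MN_1).$$
Thus $N_1^2\lesssim M^2+MN_1$, and $X\lesssim M$.

**Case $r<\kappa$.** Let $r'=\min(\kappa,r_0)$, which is comparable to $\kappa$, and let $z=w_{r'}\nabla_\Gamma u$. The first case and Lemma 3 give $\|z\|_{L^2(P)}\lesssim\kappa^{1/2}M$ and $\|z\|_{H^1(P)}\lesssim\kappa^{-1/2}M$. Now apply (3.1). ∎

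## 4. A positive, almost conservative interpolant

For continuous $w$ we define
$$\Pi w=\sum_i\Big(\int w\,d\nu_i\Big)\chi_i,$$
where $\nu_i$ is a probability measure supported within distance $Ch$ of $x_i$. Let $\varepsilon=k_0h$, with $k_0\ge1$ fixed below. There are three types of node.

1. If $x_i$ is a corner, $\nu_i$ is the normalised surface measure on $\Gamma\cap B(x_i,h)$.
2. If $x_i$ lies in a facet $P$ and $\operatorname{dist}(x_i,\partial P)>4\varepsilon$, then $\nu_i$ is constructed below.
3. Every other node lies in the relative interior of a face of $\overline\Omega$ of dimension $k\in\{d-2,d-1,d\}$. Then $\nu_i$ is uniform on the $k$-dimensional ball in that face with centre $x_i$ and radius $c_0h$. Here $c_0$ is so small that the ball lies in the support of $\chi_i$. For $k=0$ this is a Dirac mass.

For type 2, regard $P$ as a subset of $\mathbb R^m$, $m=d-1$. Let $\rho_\varepsilon$ be a standard even mollifier supported in the open ball $B(0,\varepsilon)$. For $x\in P$ put
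$$q(x,z)=\big(I_h\rho_\varepsilon(\cdot-z)\big)(x)-\rho_\varepsilon(x-z).$$
Then, with $C$ independent of $k_0$,
$$|q(x,z)|\le Ck_0^{-2}\varepsilon^{-m}\mathbf 1_{|x-z|<2\varepsilon},\qquad\int q(x,z)\ell(z)\,dz=0\quad\text{for affine }\ell.\tag{4.1}$$
Let $Aw(z)$ be the mean of $w$ on $B(z,3\varepsilon)$. Let $\ell_x$ be the $L^2(B(x,\varepsilon))$-projection of $w$ onto the affine functions. For $z\in P$ with $\operatorname{dist}(z,\partial P)>3\varepsilon$, define $U(z)$ by the scalar equation
$$U(z)+\int_Pq(x,z)\big(U(z)-\ell_x(z)\big)\,dx=Aw(z).\tag{4.2}$$

For $|x-z|<2\varepsilon$ we have $|\ell_x(z)|\le C\,(A|w|)(z)$. By (4.1) we can therefore fix $k_0$ so large that
$$\int|q(x,z)|\,dx\le\tfrac12,\qquad\Big|\int q(x,z)\ell_x(z)\,dx\Big|\le\tfrac12(A|w|)(z).$$
Then $U(z)$ is the integral of $w$ against a *nonnegative* density of size $O(h^{-m})$ on $B(z,3\varepsilon)$. If $w$ is affine, (4.2) gives $U=w$. We set
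$$\int w\,d\nu_i=(\rho_\varepsilon*U)(x_i).$$
Thus all measures of types 2 and 3 are probability measures with barycentre $x_i$.

**Lemma 5.** *For $p\in\{1,2\}$ and continuous $w\in W^{2,p}(\Omega)$,*
$$\|w-\Pi w\|_{L^p(\Omega)}+h\|\nabla(w-\Pi w)\|_{L^p(\Omega)}\lesssim h^2\|\nabla w\|_{W^{1,p}(\Omega)}.\tag{4.3}$$
*If $w|_P,\eta\in H^1(P)$ and $\eta$ vanishes within distance $6\varepsilon$ of $\partial P$, then*
$$\Big|\int_P(\Pi w-w)\eta\Big|\lesssim h^2\int_P[\nabla_\Gamma w]\,[\nabla_\Gamma\eta],\qquad[y](z):=\Big(h^{-m}\int_{P\cap B(z,5\varepsilon)}|y|^2\Big)^{1/2}.\tag{4.4}$$

*Proof.* Each $\nu_i$ has density $O(h^{-k})$ on a bounded number of $k$-dimensional mesh faces, with $k\ge d-2$. Apply the $W^{1,1}$ trace theorem at most twice and scale. This gives
$$\Big|\int w\,d\nu_i\Big|\lesssim h^{-d/p}\sum_{j\le2}h^j\|D^jw\|_{L^p(\Omega\cap B(x_i,Ch))}.$$
On an element that does not touch a corner, $\Pi$ reproduces affine functions, so the Bramble–Hilbert lemma applies. On the boundedly many other elements it reproduces constants. There we use in addition
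$$\|\nabla w\|_{L^p(\Omega\cap B(x_i,Ch))}\lesssim h\|\nabla w\|_{L^{3p/(3-p)}(\Omega)}\lesssim h\|\nabla w\|_{W^{1,p}(\Omega)}.$$
This proves (4.3).

On the support of $\eta$ we have $\Pi w(x)=\int(\rho_\varepsilon(x-z)+q(x,z))U(z)\,dz$. Put $\eta_\varepsilon=\rho_\varepsilon*\eta$. Then (4.1) and (4.2) give
$$\int_P\Pi w\,\eta=\int Aw\,\eta_\varepsilon+\iint q(x,z)\big(U(z)-\ell_x(z)\big)\big(\eta(x)-\eta_\varepsilon(z)\big)\,dx\,dz.$$
Both $U$ and $\ell_x$ reproduce constants. Poincaré's inequality therefore yields, for $|x-z|<2\varepsilon$,
$$|U(z)-\ell_x(z)|\lesssim h[\nabla_\Gamma w](z),\qquad\int|q(x,z)|\,|\eta(x)-\eta_\varepsilon(z)|\,dx\lesssim h[\nabla_\Gamma\eta](z).$$
This bounds the double integral.

The operator $w\mapsto\rho_\varepsilon*Aw$ is convolution with an even probability density $J\lesssim h^{-m}$ supported in $B(0,4\varepsilon)$. Hence
$$\int Aw\,\eta_\varepsilon-\int_Pw\eta=-\frac12\iint_{P\times P}J(x-y)\,(w(x)-w(y))(\eta(x)-\eta(y))\,dx\,dy.$$
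Finally, $J(x-y)\lesssim h^{-2m}\int_P\mathbf 1_{x,y\in B(z,5\varepsilon)}\,dz$. Poincaré's inequality on the convex sets $P\cap B(z,5\varepsilon)$ gives (4.4). ∎

## 5. Proof of Proposition 2

Fix $s_0\in I_\Gamma$. In Steps 1–4 we assume that $\kappa>0$, that $|B_S'(s_0)|\le c_1$, and that $\beta_S=B_S'-B_S'(s_0)$ satisfies the hypotheses of Section 3. No other property of the potentials is used in these steps. Step 5 removes the extra assumptions.

Under these assumptions $u$ solves (3.2) with $f=\mu+(\lambda+1)u-B'(s_0)\in W$. By the multiplicative trace inequality and Lemma 3,
$$\|f\|_W\lesssim1+\|\mu\|_W+\|u\|_{H^2(\Omega)}^{1/2}\lesssim1+\|\mu\|_W+\|f\|_W^{1/2}.$$
So the results of Section 3 hold with $M=1+\|\mu\|_W$. We take $v=\Pi u$.

**Step 1: strong norms.** From (4.3) and the multiplicative trace inequality,
$$\|u-v\|_{L^2(\Omega)}\lesssim h^2M,\qquad\|u-v\|_{H^1(\Omega)}\lesssim hM,\qquad\|u-v\|_{L^2(\Gamma)}\lesssim h^{3/2}M.\tag{5.1}$$
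The elementwise trace inequality gives $\|\nabla(u-v)\|_{L^2(\Gamma)}\lesssim h^{1/2}M$. Hence $\|v\|_W\lesssim M$.

Consider a boundary element in $P$ that does not touch a corner. The measures of its nodes are supported in $\overline P$ and reproduce affine functions, so the Bramble–Hilbert lemma applies within $P$. At the corners we use (3.6). Together these give $\|\nabla_\Gamma(u-v)\|_{L^2(\Gamma)}\lesssim h\|D_\Gamma^2u\|_{L^2(\Gamma)}$. By Lemma 3, $\|u-v\|_V\lesssim hM$.

**Step 2: the dual norm.** Let $\eta\in H^1(P)$. Choose a cutoff $0\le\theta\le1$ that vanishes within distance $6\varepsilon$ of $\partial P$, equals $1$ beyond distance $7\varepsilon$, and has $|\nabla\theta|\lesssim h^{-1}$. By (5.1) and (3.1),
$$\Big|\int_P(v-u)(1-\theta)\eta\Big|\lesssim h^{3/2}M\cdot h^{1/2}\|\eta\|_{H^1(P)}.$$
By (4.4), Lemma 4 and (3.1),
$$
\begin{aligned}
\Big|\int_P(v-u)\theta\eta\Big|&\lesssim h^2\|\nabla_\Gamma u\|_{L^2(P)}\|\nabla_\Gamma\eta\|_{L^2(P)}+h\|\nabla_\Gamma u\|_{L^2(\Gamma_{Ch})}\|\eta\|_{L^2(P\cap\Gamma_{Ch})}\\
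&\lesssim h^2M\|\eta\|_{H^1(P)}.
\end{aligned}
$$
With the bulk bound in (5.1), this proves $\|v-u\|_{W'}\lesssim h^2M$.

**Step 3: the bulk energy.** The equation for $u$ and the inequality $\|v\|_h\ge\|v\|$ give
$$E_h(v)-E(u)\le(\mu,v-u)+\tfrac12a(v-u,v-u)+Z_\Omega+Z_\Gamma,$$
$$Z_S:=\int_S\big(I_hB_S(v)-B_S(u)-B_S'(u)(v-u)\big).$$
The first two terms are $O(h^2M^2)$. Adding an affine function to $B_S$ does not change $Z_S$, so in estimating $Z_S$ we may assume $B_S'=\beta_S$.

Let $\Phi=B_\Omega(u)$. Then
$$D^2\Phi=\beta_\Omega'(u)\nabla u\otimes\nabla u+\beta_\Omega(u)D^2u,$$
so $\|\nabla\Phi\|_{W^{1,1}(\Omega)}\lesssim M^2$ by Lemma 3. Jensen's inequality at each node gives $I_hB_\Omega(v)\le\Pi\Phi$. By (4.3),
$$Z_\Omega\le\|\Pi\Phi-\Phi\|_{L^1(\Omega)}+\|\beta_\Omega(u)\|_{L^2(\Omega)}\|v-u\|_{L^2(\Omega)}\lesssim h^2M^2.$$

**Step 4: the surface energy.** The argument of Step 3 would not be uniform in $\kappa$ here. Put
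$$\mathcal B(x,y)=B_\Gamma(u(y))-B_\Gamma(u(x))-g(x)(u(y)-u(x)).$$
Since $\sum_i\chi_i=1$, Jensen's inequality gives
$$Z_\Gamma\le\sum_i\int_\Gamma\int\chi_i(x)\,\mathcal B(x,y)\,d\nu_i(y)\,dx.\tag{5.2}$$

*Corners.* Let $x_i$ be a corner and $\omega=\Gamma\cap B(x_i,h)$. By convexity, $\mathcal B(x,y)\le(g(y)-g(x))(u(y)-u(x))$. So the contribution of $x_i$ to (5.2) is $\lesssim h\|g\|_{L^2(\omega)}\operatorname{osc}_\omega u$. By (3.5) and $H^{1/2}(P)\subset L^4(P)$,
$$\|g\|_{L^2(\omega)}\lesssim(h^{1/2}+\kappa^{1/2})M.$$
By $H^2(\Omega)\subset C^{1/2}(\overline\Omega)$ and (3.6),
$$\operatorname{osc}_\omega u\lesssim\min(h^{1/2},h\kappa^{-1/2})M.$$
The contribution is therefore $O(h^2M^2)$.

*Other nodes.* Fix a facet $P$. On $P\times\overline P$ let $d\pi=\sum_i\chi_i(x)\,dx\,d\nu_i(y)$, where the sum runs over the nodes of $\overline P$ that are not corners. On the support of $\pi$ we have $|x-y|\lesssim h$. Write $x_t=(1-t)x+ty$. We claim that, for $\zeta\ge0$ and $0\le t<1$,
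$$\int\zeta(x_t)\,d\pi\lesssim(1-t)^{-1}\int_P\zeta.\tag{5.3}$$
By finite overlap it suffices to bound the density of $x_t$ for a single node.

* If $t\le\frac12$, change variables in $x$.
* If $t>\frac12$ and $\nu_i$ has density $O(h^{-m})$ on $P$, change variables in $y$.
* If $t>\frac12$ and $\nu_i$ lives on a side of $P$, change variables in the tangential coordinate of $y$ (absent for $m=1$) and the normal coordinate of $x$. The Jacobian is at least $(1-t)/2$.

This proves (5.3).

For a function $k$ on $P$ write $\tilde k(t)=k(x_t)$. For smooth $k,w$ define
$$
\begin{aligned}
\mathcal R(k,w)&=\int\!\!\int_0^1\big(\tilde k(t)-\tilde k(0)-(1-t)\tilde k'(t)\big)\,\tilde w'(t)\,dt\,d\pi\\
&=\int\!\!\int_0^1(1-t)\big(\tilde k(t)-\tilde k(0)\big)\,\tilde w''(t)\,dt\,d\pi.
\end{aligned}
$$
The two expressions agree by integration by parts in $t$. By (5.3),
$$\|\tilde w^{(j)}(t)\|_{L^2(\pi)}\lesssim h^j(1-t)^{-1/2}\|w\|_{H^j(P)},\qquad j=0,1,2.$$
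In particular $\|\tilde k(t)-\tilde k(0)\|_{L^2(\pi)}\lesssim h\|k\|_{H^1(P)}$. The first expression for $\mathcal R$ is thus $\lesssim h^2\|k\|_{H^1}\|w\|_{H^1}$, and the second is $\lesssim h^2\|k\|_{L^2}\|w\|_{H^2}$. By density and interpolation of the operator $k\mapsto\mathcal R(k,\cdot)$,
$$|\mathcal R(k,w)|\lesssim h^2\|k\|_{H^s(P)}\|w\|_{H^{2-s}(P)},\qquad s\in\{0,\tfrac12,1\}.\tag{5.4}$$

For smooth $u$ we have $\mathcal B(x,y)=\int_0^1(\tilde g(t)-\tilde g(0))\tilde u'(t)\,dt$. By density in $H^2(P)$, it follows that
$$\int\mathcal B\,d\pi=\mathcal R(g,u)+\int\!\!\int_0^1(1-t)\,\beta_\Gamma'(\tilde u)\,|\tilde u'|^2\,dt\,d\pi.$$
Split $g$ as in (3.5). By (5.3), (5.4) and Lemma 3, the right side is at most
$$Ch^2\Big(\|g_1\|_{H^{1/2}(P)}\|u\|_{H^{3/2}(P)}+\kappa\|u\|_{H^2(P)}^2+\int_P\beta_\Gamma'(u)|\nabla_\Gamma u|^2\Big)\lesssim h^2M^2.$$
Thus $Z_\Gamma\lesssim h^2M^2$. This proves the proposition under the extra assumptions.

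**Step 5: the general case.** For large $k$ let $\hat B_S^k(s)=\inf_t\,(B_S(t)+k|s-t|)$. These convex, $k$-Lipschitz functions increase to $B_S$. Their derivatives are the truncations of $B_S'$ to $[-k,k]$, and truncation preserves (A2).

Let $B_S^k$ be the mollification of $\hat B_S^k$ by an even kernel of radius $k^{-2}$. Then $\hat B_S^k\le B_S^k\le\hat B_S^k+1/k$. The truncated derivatives are monotone and uniformly bounded near $s_0$. So mollifying them commutes with taking absolute values, up to a uniformly bounded error. Hence $B^k$ satisfies the extra assumptions, with $c_1$ independent of $k$.

If $\kappa>0$, set $\kappa_k=\kappa$ and $z_k=u$. If $\kappa=0$, choose smooth $z_k$ with $\|z_k-u\|_{H^1(\Omega)}\le k^{-2}$, and then choose $\kappa_k\downarrow0$ with $\kappa_k\|\nabla_\Gamma z_k\|_{L^2(\Gamma)}^2\to0$. Let $E^k$ be the energy with coefficient $\kappa_k$ and potentials $B^k(s)-\frac\lambda2s^2$. In both cases $\limsup E^k(z_k)\le E(u)$.

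Put
$$\mathcal J(w)=E(w)+L\|w-u\|_{W'}^2-(\mu,w),$$
and define $\mathcal J^k$ in the same way from $E^k$. By (2.4), for a fixed large $L$ these functionals are uniformly strongly convex and uniformly coercive. By (2.1), $u$ is the unique minimiser of $\mathcal J$. The minimisers $u_k$ of $\mathcal J^k$ are bounded in $V$.

Along any subsequence with $u_k\rightharpoonup u_*$ we have $\liminf\mathcal J^k(u_k)\ge\mathcal J(u_*)\ge\mathcal J(u)$. This follows from $B^k\ge\hat B^l$ for $k\ge l$ and monotone convergence. Hence $\mathcal J^k(u_k)$ and $\mathcal J^k(z_k)$ both tend to $\mathcal J(u)$. Strong convexity gives $u_k-z_k\to0$ in $V$. Therefore $u_k\to u$ in $V$ and $E^k(u_k)\to E(u)$. With the Riesz map $\iota:W'\to W$,
$$\mu_k:=\mu-2L\,\iota(u_k-u)\in\partial E^k(u_k),\qquad\mu_k\to\mu\ \text{ in }W.$$

Apply Steps 1–4 to $(u_k,\mu_k)$. The resulting functions $v_k$ are bounded in the finite-dimensional space $V_h$, so a subsequence converges to some $v$. As above, $E_h(v)\le\liminf E_h^k(v_k)$. All the estimates pass to the limit. ∎

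## 6. Stability, initial values and convergence

### Solvability and stability

Let $K'\subset I_\Omega\times I_\Gamma$ be a compact neighbourhood of $K$. Take $\zeta\in C_c^\infty(\Omega;[0,1])$ with mean close to $1$, and let $\zeta_h$ be $I_h\zeta$ divided by its mean over $\Omega$. For $y=(y_\Omega,y_\Gamma)\in K'$ put
$$z_y=y_\Gamma+(y_\Omega-y_\Gamma)\zeta_h.$$
Then $\bar z_y=y$ and $\|z_y\|_V\le C$. For $h\le h_0$, the values of $z_y$ on $S$ lie in a fixed compact subset of $I_S$.

For $\delta\in V_h$ with zero means, let $G_h\delta\in W_h$ be the zero-mean solution of $b(G_h\delta,\cdot)=(\delta,\cdot)_h$ on $W_h$. Consider the functional
$$\frac1{2\tau}|G_h(v-\phi^{n-1})|_b^2+\frac12a(v,v)+\int I_hF^+(v)+\big((F^-)'(\phi^{n-1}),v\big)_h$$
on $\{v\in V_h:\bar v=\bar\phi^0\}$. It is lower semicontinuous, strictly convex and coercive. The admissible function $z_{\bar\phi^0}$ is an interior point of its domain, so the subdifferential sum rule applies. The optimality conditions are (2.2)–(2.3), with $\bar\mu^n$ as Lagrange multiplier. Hence the scheme is solvable and $\phi^n$ is unique.

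Define the numerical dissipation
$$\mathcal D_n=E_h(\phi^{n-1})-E_h(\phi^n)-\tau|\mu^n|_b^2.$$
Test the scheme with $\eta=\mu^n$ and $v=\delta^n$. Convexity of $F^+$ and concavity of $F^-$ give $\mathcal D_n\ge\frac12a(\delta^n,\delta^n)$. By Poincaré's inequality and summation,
$$\|\delta^n\|_V^2\lesssim\mathcal D_n,\qquad\max_n\|\phi^n\|_V^2+\sum_n\mathcal D_n+\tau\sum_n|\mu^n|_b^2\le C.\tag{6.1}$$

Testing (2.3) with $z_y-\phi^n$ and using convexity gives $(\mu^n,z_y-\phi^n)_h\le C$. Let $y$ range over a fixed small ball about $\bar\phi^0$. This yields $|\bar\mu^n|\lesssim1+|\mu^n|_b$, so
$$\tau\sum_n\|\mu^n\|_W^2\le C.\tag{6.2}$$

Define $Q_h:H\to W_h$ by $(Q_h\eta,\cdot)_h=(\eta,\cdot)$ on $W_h$. Its nodal values are the local averages $\int_S\eta_S\chi_i/\int_S\chi_i$. It is symmetric in $H$, bounded in $W$, and satisfies $\|\eta-Q_h\eta\|\lesssim h\|\eta\|_W$. Testing (2.2) with $Q_h\eta$ gives
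$$\|\delta^n\|_{W'}\lesssim\tau|\mu^n|_b.\tag{6.3}$$

Finally let $\sigma^n=(F^-)'(\phi^n)-(F^-)'(\phi^{n-1})$. At each node, $\xi^n+(F^-)'(\phi^n)+\lambda\phi^n$ belongs to $\partial B(\phi^n)$. So for all $v\in V_h$,
$$E_h(\phi^n)+(\mu^n+\sigma^n,v-\phi^n)_h+\tfrac12a(v-\phi^n,v-\phi^n)-\tfrac\lambda2\|v-\phi^n\|_h^2\le E_h(v).\tag{6.4}$$
The lumped and exact $L^4$ norms are equivalent on $V_h$. Thus (A1), (6.1) and Hölder's inequality give
$$|(\sigma^n,v)_h|\lesssim\|\delta^n\|_V\|v\|_V\lesssim\mathcal D_n^{1/2}\|v\|_V.\tag{6.5}$$

### Proof of (d)

Define $v\in V_h$ by the bulk values of $Q_h\phi_0$ at interior nodes and its surface values at boundary nodes. This is a local averaging operator that reproduces constants. The Poincaré and trace inequalities give $\|v\|_V\le C$ and $\|v-\phi_0\|_{L^2(\Omega)}\lesssim h$. With the symmetry of $Q_h$ on $\Gamma$, we obtain $\|v-\phi_0\|_{W'}\lesssim h$.

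Add constants so that $B_S\ge0$. Jensen's inequality gives
$$\int I_hB(v)\le\int B(\phi_0)+Ch\int_\Gamma B_\Omega(\phi_0).$$
Integrating (A2) yields $B_\Omega(s)\lesssim B_\Gamma(s)+1+s^4$. So the right side is bounded, and $E_h(v)\le C$. For data as in (c), take instead the function $v$ of Proposition 2.

In both cases $|\bar v-\bar\phi_0|\lesssim h$. Let $\theta=C_1h$, with $C_1$ so large that $y=\bar v+(\bar\phi_0-\bar v)/\theta\in K'$ for small $h$. Then $\phi^0=(1-\theta)v+\theta z_y$ has the means of $\phi_0$, and $\|\phi^0-v\|_V\lesssim h$. Convexity of $E_h+\frac\lambda2\|\cdot\|_h^2$ gives $E_h(\phi^0)\le E_h(v)+Ch$. ∎

### Limits of discrete solutions are weak solutions

Let $(h,\tau)\to0$ and $\phi^0\to\phi_0$ in $L^2(\Omega)$. Since $\phi^0$ is bounded in $V$, it converges in $H$. By (6.1)–(6.3) and the Aubin–Lions–Simon lemma, along a subsequence
$$\phi_h\to\phi\ \text{ in }C([0,T];H),\qquad\mu_h\rightharpoonup\mu\ \text{ in }L^2(0,T;W).$$
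By (2.4) and (6.3), the piecewise constant interpolant of $(\phi^n)$ also converges to $\phi$ uniformly in $H$. The limit satisfies
$$\|\phi\|_{L^\infty(0,T;V)}+\|\mu\|_{L^2(0,T;W)}\le C.\tag{6.6}$$

For $\eta\in W$, equation (2.2) gives
$$(\phi_h(t)-\phi^0,R_h\eta)_h+\int_0^tb(\mu_h,\eta)\,ds=0.$$
By (2.5) and (3.7) we may pass to the limit. This gives the evolution equation and the initial condition.

Next let $E(v)<\infty$. A minimiser $v_k$ of $E+k\|\cdot-v\|_{W'}^2$ has $\partial E(v_k)\ne\emptyset$ and $E(v_k)\le E(v)$, and $v_k\to v$ in $H$. Proposition 2 and a diagonal argument give $v_h\in V_h$ with
$$v_h\rightharpoonup v\ \text{ in }V,\qquad\limsup E_h(v_h)\le E(v).$$
Insert $v_h$ in (6.4) and integrate against a bounded nonnegative function of time. The quadrature errors vanish by (2.5) and (2.6). The term with $\sigma^n$ is $O(\tau^{1/2})$ by (6.5). Lower semicontinuity and Fatou's lemma yield (2.1) for $(\phi(t),\mu(t))$ and this $v$, for a.e. $t$.

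The set $\{(v,E(v)):E(v)<\infty\}\subset V\times\mathbb R$ is separable, so one exceptional null set serves for all $v$. Thus $(\phi,\mu)$ is a weak solution. Together with (d), this proves existence.

## 7. The error estimates

**Proposition 6.** *Every weak solution satisfies*
$$\mathrm{Err}^2\lesssim\epsilon_0^2+h^2+\tau\sum_n\mathcal D_n.$$
*The constant depends on the solution only through the norms in (6.6).*

*Proof.* For a.e. $t\in(t_{n-1},t_n)$ put $e=\phi-\phi_h$ and $M=1+\|\mu(t)\|_W+\|\mu^n\|_W$. Then $\int_0^TM^2\,dt\le C$. Let $v$ be given by Proposition 2 for $(\phi(t),\mu(t))$.

We write $\mathcal O$ for any quantity such that, for each $\gamma>0$ and $h\le h_0(\gamma)$,
$$|\mathcal O|\le\gamma\|e\|_V^2+C_\gamma\big(\|e\|^2+h^2M^2+\mathcal D_n+\epsilon_0^2M\big).$$
By the inverse estimate,
$$\|\phi_h\|_W\le\|v\|_W+Ch^{-1/2}\|v-\phi_h\|_V\lesssim M+h^{-1/2}\|e\|_V.$$
Hence $h^2\|\phi_h\|_W^2=\mathcal O$.

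**Comparison of energies.** Test (2.1) with $\phi_h$ and use (2.6):
$$E(\phi)-(\mu,e)+\tfrac12a(e,e)\le E_h(\phi_h)+\mathcal O.$$
Let $\theta=(t_n-t)/\tau$, so that $\phi_h-\phi^n=-\theta\delta^n$. Convexity of $E_h+\frac\lambda2\|\cdot\|_h^2$ and (2.2) give
$$
\begin{aligned}
E_h(\phi_h)&\le E_h(\phi^n)+\theta\big(\tau|\mu^n|_b^2+\mathcal D_n\big)+\tfrac\lambda8\|\delta^n\|_h^2\\
&=E_h(\phi^n)+(\mu^n,\phi_h-\phi^n)_h+\mathcal O.
\end{aligned}
$$
Since $v-\phi^n=(v-\phi)+e-\theta\delta^n$, inequalities (6.4) and (6.5) and Proposition 2 give
$$E_h(\phi^n)+(\mu^n,v-\phi^n)_h\le E(\phi)+\mathcal O.$$
Moreover,
$$|(\mu^n,v-\phi_h)_h-(\mu^n,e)|\lesssim hM\|v-\phi_h\|+M\|v-\phi\|_{W'}=\mathcal O.$$
Adding the three energy inequalities therefore yields
$$\tfrac12a(e,e)\le(\mu-\mu^n,e)+\mathcal O.\tag{7.1}$$
The function $v$ no longer appears, so its measurability in $t$ is not needed.

**The evolution equation.** Define $z(t)\in W_h$, with zero means, by
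$$b(z,\eta)=(\phi,\eta-\bar\eta)-(\phi_h,\eta-\bar\eta)_h\qquad\forall\eta\in W_h.$$
By conservation of the means and (2.5),
$$|b(z,\eta)-(e,\eta)|\lesssim\big(h^2\|\phi_h\|_W+\epsilon_0^2\big)\|\eta\|_W.\tag{7.2}$$
We have $h^2\|\phi_h\|_W\lesssim h$ and $\epsilon_0\le C$. So (7.2) and (3.7) imply
$$\|e\|_{W'}\lesssim|z|_b+h+\epsilon_0,\qquad|z(0)|_b\lesssim h+\epsilon_0.\tag{7.3}$$
The continuous and discrete evolution equations give $b(\partial_tz,\eta)=-b(\mu-\mu^n,\eta)$ for $\eta\in W_h$. By (7.2) and (3.7),
$$\tfrac12\tfrac{d}{dt}|z|_b^2=-b(z,R_h\mu-\mu^n)=-(e,R_h\mu-\mu^n)+\mathcal O=-(e,\mu-\mu^n)+\mathcal O.$$
Add (7.1) and fix $\gamma$ small. Then bound $\|e\|^2$ by (2.4) and (7.3). We obtain
$$\tfrac d{dt}|z|_b^2+\tfrac12\|e\|_V^2\lesssim|z|_b^2+h^2M^2+\epsilon_0^2M+\mathcal D_n.$$
Gronwall's lemma and (7.3) finish the proof. ∎

**Proof of (a) and (b).** By (6.1), $\sum_n\mathcal D_n\le C$. So Proposition 6 shows that the discrete solutions with the initial values of (d) converge to the phase field of *every* weak solution. Hence $\phi$ is unique. Applied to the solution that satisfies (6.6), Proposition 6 gives (b). Part (a) follows from (b) and Section 6. ∎

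**Proof of (c).** Now $\|\sigma^n\|_h\lesssim\|\delta^n\|$. For $n\ge2$, use (6.4) at level $n-1$ with $v=\phi^n$. By (2.2), $-(\mu^{n-1},\delta^n)_h=\tau b(\mu^{n-1},\mu^n)$. Hence
$$
\begin{aligned}
\mathcal D_n&\le\tau\,b(\mu^{n-1}-\mu^n,\mu^n)+C\big(\|\delta^{n-1}\|^2+\|\delta^n\|^2\big)\\
&\le\tfrac\tau2\big(|\mu^{n-1}|_b^2-|\mu^n|_b^2\big)+C\big(\|\delta^{n-1}\|^2+\|\delta^n\|^2\big).
\end{aligned}
$$
By (2.4), (6.1) and (6.3), $\|\delta^n\|^2\le\gamma\mathcal D_n+C_\gamma\tau^2|\mu^n|_b^2$ for every $\gamma>0$. Summing and absorbing, we get
$$\sum_{n\ge1}\mathcal D_n\lesssim\Theta+\tau,\qquad\Theta:=\mathcal D_1+\tau|\mu^1|_b^2=E_h(\phi^0)-E_h(\phi^1).$$

By hypothesis and (2.6), $\Theta\le E(\phi_0)-E(\phi^1)+Ch$. Inequality (2.1) at $(\phi_0,\mu_0)$ and (2.4) give
$$E(\phi_0)-E(\phi^1)\le R\|\phi^1-\phi_0\|_{W'}+C\|\phi^1-\phi_0\|_{W'}^2\lesssim\|\phi^1-\phi_0\|_{W'},$$
because the last norm is bounded. By (6.3) that norm is $\lesssim h+(\tau\Theta)^{1/2}$. Thus $\Theta\lesssim h+\tau$. Proposition 6 now yields
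$$\mathrm{Err}^2\lesssim h^2+\tau(h+\tau).$$
This completes the proof of Theorem 1. ∎

## 8. Sharpness

**The order in $h$.** For $w\in H^2(\Omega)$, let $d_h(w)$ be $h^{-1}$ times the $L^2$ distance from $\nabla w$ to the piecewise constant vector fields. This seminorm is $\lesssim\|D^2w\|_{L^2}$. For smooth $w$, Taylor's formula and the mesh assumptions give
$$\liminf_{h\to0}d_h(w)\gtrsim\|D^2w\|_{L^2}.$$
By density this holds for all $w\in H^2(\Omega)$. Proposition 2 gives $\phi\in L^2(0,T;H^2(\Omega))$. By Fatou's lemma, for any choice of time steps,
$$\liminf_{h\to0}h^{-1}\,\mathrm{Err}\gtrsim\|D^2\phi\|_{L^2(\Omega\times(0,T))}.$$
So the order $h$ cannot be improved for any solution that is not affine in space.

**The orders in $\tau$.** Take $F_S^\pm=0$ and $\kappa=0$. Let $V_0\subset V$ be the subspace with zero means. For $w\in V_0$, let $Gw\in W$ be the zero-mean solution of $b(Gw,\cdot)=(w,\cdot)$. Then $(Gw,w)$ is comparable to $\|w\|_{W'}^2$. By compactness, the eigenvalue problem
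$$a(w,v)=\Lambda\,(Gw,v)\quad\forall v\in V_0,\qquad a(w,w)=1,$$
has solutions $w\in V_0$ with $\Lambda$ arbitrarily large. For them $\|w\|_{W'}$ is comparable to $\Lambda^{-1/2}$.

Adding a suitable pair of constants to $\Lambda Gw$ gives $\mu_w\in\partial E(w)$, and $\|\mu_w\|_W\lesssim\Lambda^{1/2}$. The solution with $\phi_0=w$ is $e^{-\Lambda t}w$.

Choose $\tau=T/\lceil\Lambda T\rceil$, so that $\Lambda\tau\to1$ as $\Lambda\to\infty$, and take $\phi^0$ from (d). Let $h\to0$ with $\tau$ fixed. By (6.1) and (6.2), $(\phi^1,\mu^1)$ is bounded in $V\times W$. Every weak limit solves one implicit Euler step of the linear continuous problem, whose phase field is unique. So $\phi^1\to(1+\Lambda\tau)^{-1}w$ in $H$. For large $\Lambda$ we conclude that
$$\liminf_{h\to0}\mathrm{Err}\ge\big|(1+\Lambda\tau)^{-1}-e^{-\Lambda\tau}\big|\,\|w\|_{W'}\gtrsim\tau^{1/2}.$$

These data all have energy $\frac12$, so the exponent $\frac12$ in (b) is optimal on sets of bounded energy. The data $\Lambda^{-1/2}w$ satisfy the hypotheses of (c) uniformly, and the same argument gives $\liminf_{h\to0}\mathrm{Err}\gtrsim\tau$. So the exponent in (c) is optimal as well.
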